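# Alternating knots have no purely cosmetic surgeries: a short proof without instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichihara and Jong proved that large alternating Montesinos knots admit no purely cosmetic surgeries, and reduced the problem for alternating knots to two six-parameter families. Daemi, Lidman and Miller Eismeier later settled all alternating knots using filtered instanton homology. Both proofs start from a theorem of Hanselman. From the same starting point we settle all alternating knots by a short hand computation with the zeroth coefficient of the HOMFLYPT polynomial.

## 1. Introduction

Two Dehn surgeries on a knot $K\subset S^3$ along distinct slopes are *purely cosmetic* if they give the same oriented 3-manifold.

**Theorem 1.** *No nontrivial alternating knot admits purely cosmetic surgeries.*

### Previous results

Hanselman [Ha] reduced the problem for alternating knots to genus two, signature zero, and slopes $\pm1$ or $\pm2$. Two-bridge knots were then settled in [IJMS].

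Ichihara and Jong showed that an alternating knot with purely cosmetic surgeries lies in one of two six-parameter families [IJ, Theorem 1.1]. If it is also Montesinos, it lies in one of three subfamilies [IJ, Theorem 1.5]. Hence large alternating Montesinos knots have no such surgeries. Their proof uses Stoimenow's classification of genus two diagrams, an enumeration of genus two Montesinos knots, the earlier theorems on composite, two-bridge and pretzel knots, and a signature analysis with more than twenty subcases.

Theorem 1 itself is due to Daemi, Lidman and Miller Eismeier [DLM, Corollary 1.4]. They show that a nontrivial knot with purely cosmetic surgeries has trivial Alexander polynomial and that the slopes are $\pm2$. To exclude the slopes $\pm1$, they construct a new exact triangle in instanton Floer homology and analyse the Chern–Simons filtration.

### What is new

The proof of Theorem 1 in Sections 2–5 is new. It gives Theorems 1.1 and 1.5 of [IJ], and their corollaries, with no exceptional families. It uses no instanton homology, no computer calculation, and none of the classifications or special cases listed above.

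The idea is to work with the zeroth coefficient $\Gamma_K$ of the HOMFLYPT polynomial. For the knots that matter, $\Gamma_K-1$ is a difference of two sums of at most five monomials. A cosmetic surgery forces the two lists of exponents to have the same first three power sums, and prescribes the difference of the fourth. Newton's identities then give a contradiction.

Section 6 is not needed for Theorem 1. It recovers the remaining theorem of [IJ], on Montesinos knots that need not be alternating, and adds a corollary.

### Results quoted

Write $\nabla_K=1+a_2z^2+\cdots$ for the Conway polynomial and $\sigma$ for the signature. Besides textbook properties of knot polynomials, the proof of Theorem 1 uses the following.

**(H)** [Ha] If a nontrivial alternating knot $K$ has purely cosmetic surgeries, then $\nabla_K=1+az^4$ with $a>0$, $\sigma(K)=0$, and the slopes are $\pm1$ or $\pm2$.

**(A)** Let $G$ be the Seifert graph of a reduced alternating diagram of $K$. Its vertices are the Seifert circles and its edges are the crossings. Then $b_1(G)=\deg\nabla_K$ [Crow, Mu1]. All crossings in a block of $G$ have the same sign [Crom]. If $b_\pm$ is the total first Betti number of the positive or negative blocks, then $|\sigma(K)|=|b_+-b_-|$ [Mu2, Tr].

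**(M)** The Melvin–Morton–Rozansky expansion [BG]. Let $J_N$ be the coloured Jones polynomial of $K$, normalised to be $1$ for the unknot. Thus $J_1=1$ and $J_2$ is the Jones polynomial $V$. Put $q=e^h$ and $w=q^N-2+q^{-N}$. There are series $c_k\in\mathbb Q[[h]]$, independent of $N$, with
$$J_N=\sum_{k\ge0}c_k(h)\,w^k,\qquad \sum_{k\ge0}c_k(0)\,z^{2k}=\frac1{\nabla_K(z)} .$$

**(O)** The surgery formula for the Ohtsuki series $\tau\in\mathbb Q[[h]]$, an invariant of oriented rational homology spheres ([Oh, Ro]; see also [BBL]). For an integer $p\neq0$ and the unknot $U$,
$$\frac{\tau(S^3_p(K))}{\tau(S^3_p(U))}=\sum_{k\ge0}c_k(h)\,\mu_k(-h/p),\qquad \mu_k(t)=\frac{\mathcal L(w^{k+1})}{\mathcal L(w)} .$$
Here $\mathcal L$ is the formal Gaussian integral, that is, the linear map with $\mathcal L(q^{iN})=e^{i^2t}$ for $i\in\mathbb Z$. It sends $(Nh)^{2k}$ to a multiple of $t^k$, so $\mu_k=O(t^k)$.

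## 2. The surgery condition

Let $H_K(v,z)$ be the HOMFLYPT polynomial, with $v^{-1}H_+-vH_-=zH_0$ and $H_U=1$. For a knot it lies in $\mathbb Z[v^{\pm2},z^2]$. Put $\Gamma_K(y)=H_K(y^{1/2},0)$.

**Proposition 2.** *Suppose that $\nabla_K=1+az^4$, and that $S^3_p(K)\cong S^3_{-p}(K)$ as oriented manifolds with $p\in\{1,2\}$. Then*
$$\Gamma_K(e^h)=1+\kappa h^4+O(h^5),\qquad \kappa=\Big(\frac{15}{2p^2}-1\Big)a .$$

*Proof.* We have $S^3_p(U)\cong S^3_{-p}(U)$, since both are $S^3$ or both are $\mathbb{RP}^3$. So (O) gives
$$\sum_k c_k(h)\,\mu_k^{\rm odd}(h/p)=0,$$
where $\mu_k^{\rm odd}$ is the odd part of $\mu_k$. By definition, $\mu_0=1$ and
$$\mu_1=\frac{e^{4t}-4e^t+3}{e^t-1}=6t+O(t^2),\qquad
\mu_2=\frac{e^{9t}-6e^{4t}+15e^t-10}{e^t-1}=60t^2+180t^3+O(t^4).$$
Also $\mu_3^{\rm odd}=O(t^3)$, and $\mu_k^{\rm odd}=O(t^5)$ for $k\ge4$. By (M), $c_2(0)=-a$ and $c_3(0)=0$. Hence $c_1=30ah^2/p^2+O(h^3)$. Since $w=N^2h^2+O(h^4)$,
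$$V(e^h)-1=J_2-J_1=jh^4+O(h^5),\qquad j=(90/p^2-15)\,a .$$

Let $f_k(N)$ be the coefficient of $h^k$ in $H_K(e^{Nh/2},\,e^{h/2}-e^{-h/2})$. It is a polynomial in $N$ of degree at most $k$, and its $N^k$-coefficient is the $h^k$-coefficient of $\Gamma_K(e^h)$. At $N=0,\pm1,\pm2$, this specialisation of $H_K$ equals $\nabla_K(e^{h/2}-e^{-h/2})$, $1$ and $V(e^{\pm h})$ respectively.

So $f_1,f_2,f_3$ vanish at five points, and hence identically. Moreover $f_4(0)=a$, $f_4(\pm1)=0$ and $f_4(\pm2)=j$. Taking the fourth finite difference gives $\kappa=(2j+6a)/24$, as claimed. ∎

*Remark.* This is a version of Ito's degree three obstruction [It], which extends those of [BL, IW] and was combined with (H) in [IJMS]. The form quoted in [IJMS] gives a value of $j$ smaller by $4a$, so we have derived the constant in full. For $a>0$ either value gives $\kappa>a/2$, which is all that Theorem 1 needs.

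We apply Proposition 2 through the following lemma.

**Lemma 3.** *Let $L$ and $R$ be monic polynomials of degree $k\ge4$, with roots $\lambda_i$ and $\rho_i$. If*
$$\sum_i e^{\lambda_ih}-\sum_i e^{\rho_ih}=\kappa h^4+O(h^5),$$
*then $R(x)-L(x)=6\kappa\,x^{k-4}+(\text{terms of lower degree})$.*

*Proof.* The first three power sums of the roots agree, and the fourth ones differ by $24\kappa$. By Newton's identities, the elementary symmetric functions $e_1,e_2,e_3$ agree, and $4e_4(\rho)-4e_4(\lambda)=24\kappa$. ∎

## 3. Bands

A *band* in an oriented knot diagram is a row of half twists between two oppositely oriented strands. Its *weight* is half its signed number of crossings. It is *even* or *odd* according to its number of crossings.

Suppose the crossings of a diagram are partitioned into bands. The *Gauss word* is the cyclic list of the bands in the order in which the knot runs along them. Each band occurs twice, and changing weights by integers does not change the word.

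Two bands are *linked* if their occurrences alternate. If no two bands are linked, the knot is trivial: some band has its two occurrences adjacent, so we can untwist it and induct.

For a band $b$, let $\ell(b)$ be the sum of the weights of the bands linked with $b$. Cutting $b$, that is, smoothing one of its crossings, gives a link $K'\cup K''$ with linking number $\ell(b)$. The two occurrences of $b$ split the word into two parts. The letters repeated within each part form the Gauss words of $K'$ and $K''$.

The lowest term in $z$ of $H_{K'\cup K''}$ is $(v^{-1}-v)z^{-1}y^{\ell(b)}\Gamma_{K'}\Gamma_{K''}$, where $y=v^2$ [LM]. Let $\widetilde K$ be obtained by subtracting an integer $k$ from the weight of $b$. Applying the skein relations $|k|$ times gives
$$a_2(K)=a_2(\widetilde K)+k\,\ell(b), \tag{1}$$
$$\Gamma_K=y^k\,\Gamma_{\widetilde K}+(1-y^k)\,y^{\ell(b)}\qquad\text{if $K'$ and $K''$ are trivial.} \tag{2}$$
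Whenever we use (2) in Section 5, each of the two parts of the word has at most one repeated letter. So $K'$ and $K''$ are trivial.

## 4. Two diagrams

In the next lemma we name each band by the absolute value of its weight. The idea of collecting crossings into bands by flypes is taken from [St].

**Lemma 4.** *Let $K$ be alternating, with $\sigma(K)=0$ and $\nabla_K=1+az^4$, $a>0$. Then $K$ or its mirror image has a diagram of one of the following types.*

**Type I.** *There are positive odd bands $\alpha_1,\alpha_2,\alpha_3$ and negative even bands $n_1,n_2,n_3$, with Gauss word*
$$\alpha_1\alpha_2\,n_1n_3\,\alpha_2\alpha_3\,n_2n_1\,\alpha_3\alpha_1\,n_3n_2 .$$
*The band $n_3$ may be absent, in which case we put $n_3=0$.*

**Type II.** *There are three concentric Seifert circles. Positive odd bands $\alpha,\beta,\gamma$ join the middle circle to the inner one, and negative odd bands $\delta,\varepsilon,\varphi$ join it to the outer one. Their order along the middle circle is $\beta\gamma\delta\alpha\varepsilon\varphi$, and the Gauss word is*
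$$\beta\gamma\,\delta\varepsilon\,\varphi\delta\,\alpha\beta\,\gamma\alpha\,\varepsilon\varphi .$$

*Proof.* Take a reduced alternating diagram on $S^2$. Its Seifert graph is bipartite and has no bridges. By (A), $b_+=b_-=2$. Suppress the vertices of valence two to obtain a graph $\overline G$, whose edges are bands. The diagram consists of the remaining circles, joined by these disjoint bands. We call the ends of a band its *feet*. By alternation, two bands with feet on a common circle lie on the same side of it exactly when they have the same sign.

Choose the diagram so that $\overline G$ has as few vertices as possible. If two edges disconnected $\overline G$, the diagram would consist of two tangles joined by two bands. Flypes would then move all crossings of one band into the other, merging two vertices. So no two edges disconnect $\overline G$.

It follows that the edges of each sign form either two loops or one *theta* (two vertices joined by three edges). Since the Seifert graph is bipartite, loops are even, and the three bands of a theta have the same parity.

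*Step 1: some theta is odd.* Suppose all bands are even. Setting all weights to zero gives a simple closed curve, with the bands as disjoint chords. Linked bands therefore lie on opposite sides of this curve.

Each passage along a band meets an even number of crossings. By alternation, all passages begin with an overcrossing, or all begin with an undercrossing. So bands on opposite sides have opposite signs.

By (1), $a_2(K)$ is the sum, over linked pairs, of the products of their weights. There is a linked pair because $K$ is nontrivial. Thus $a_2(K)<0$, a contradiction.

After mirroring, we may assume that the positive bands form an odd theta. We will use the following observation about the regions complementary to the circles and bands.

> $(*)$ No region is bounded only by even bands and by arcs with no feet in their interiors.

Indeed, the boundary of such a region would trace a closed component of the diagram that misses the odd bands.

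When all blocks meet one circle $C$, the Gauss word is read off by travelling along $C$. At a foot of a theta, the knot leaves along that band. It returns along the next band of that theta if the theta is odd, and along the previous one if it is even. At a foot of a loop, the knot passes to the other foot.

*Step 2: the negative bands form a theta.* The two thetas share a circle $C$ and lie on opposite sides of it.

If the negative theta is even, then by $(*)$ no two of its feet are adjacent on $C$. So we can label the feet $\alpha_1n_3\alpha_2n_1\alpha_3n_2$ in order. This gives Type I.

If it is odd, there are four cyclic patterns of signs along $C$.

- The pattern ${+}{-}{+}{-}{+}{-}$ gives a link of three components.
- The pattern ${+}{+}{+}{-}{-}{-}$ gives a connected sum of two pretzel knots. Each has $a_2$ of the form $\alpha\beta+\beta\gamma+\gamma\alpha+\frac14>0$, contradicting $a_2(K)=0$.
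- The patterns ${+}{+}{-}{+}{-}{-}$ and ${+}{+}{-}{-}{+}{-}$ are exchanged by mirroring, and the first is Type II.

*Step 3: the negative bands form two loops.* Each loop is attached to one of the two circles of the theta, and its feet cut that circle into two arcs. Both arcs contain a foot of the theta, since otherwise an innermost loop would violate $(*)$. So one arc contains exactly one such foot, and we say that the loop *straddles* that band.

If the loops lie on different circles, flype one of them along the band it straddles to the other circle. Now both lie on one circle $C$. They straddle different bands, since otherwise the region between them would violate $(*)$. So we can label the feet $n_2\alpha_1n_2\,n_1\alpha_2n_1\,\alpha_3$ in order. This gives Type I with $n_3$ absent. ∎

## 5. Proof of Theorem 1

Suppose a nontrivial alternating knot $K$ has purely cosmetic surgeries. Then so does its mirror image. By (H) and Lemma 4, we may assume that $K$ is of Type I or II. By Proposition 2,
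$$\Gamma_K(e^h)=1+\kappa h^4+O(h^5),\qquad \kappa\ge\tfrac78a>\tfrac12a. \tag{3}$$

### Type I

Put $S=n_1+n_2+n_3>0$ and
$$u_1=\alpha_2+\alpha_3,\qquad u_2=\alpha_3+\alpha_1,\qquad u_3=\alpha_1+\alpha_2 .$$
The $u_i$ are positive and satisfy the strict triangle inequalities.

The Gauss word gives $\ell(n_1)=u_1-n_2-n_3$, and similarly for $n_2$ and $n_3$. Untwisting all the negative bands leaves the word $\alpha_1\alpha_2\alpha_2\alpha_3\alpha_3\alpha_1$, which represents the unknot. Applying (2) to these bands in turn gives
$$y^S\,\Gamma_K=1+\sum_{i=1}^3\big(y^{u_i+n_i}-y^{u_i}\big).$$
By (3) and Lemma 3, applied to $y^S(\Gamma_K-1)$, the polynomials
$$L(x)=x\prod_i(x-u_i-n_i),\qquad R(x)=(x-S)\prod_i(x-u_i)$$
differ by a constant. Evaluating at $0$ gives $R-L=Su_1u_2u_3>0$.

Relabel so that $u_1$ is the largest $u_i$. Evaluating at $u_1$ gives
$$S\,u_2u_3=n_1\,(u_1-u_2-n_2)\,(u_1-u_3-n_3).$$
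So $n_1>0$, and the two brackets are nonzero and have the same sign.

If both are positive, they are less than $u_3$ and $u_2$ respectively, by the triangle inequality. This is impossible because $n_1\le S$.

If both are negative, then $L$ has three roots in $(u_1,\infty)$, counted with multiplicity. At each of them $R$ is positive. But on $(u_1,\infty)$, the polynomial $R$ is positive only to the right of all its roots. There $L'=R'>0$, so $L$ has at most one such root. This is again a contradiction.

### Type II

Put $m=\beta+\gamma$ and $n=\varepsilon+\varphi$. The Gauss word gives $\ell(\beta)=\gamma+c$ and $\ell(\gamma)=\beta+c$, where $c=\alpha-n$.

Use (2) to change the weight $\beta$ to $-\frac12$, and then the weight $\gamma$ to $\frac12$. These bands are adjacent, so the two resulting crossings cancel by a Reidemeister II move, leaving a knot $K_0$. Thus
$$\begin{aligned}\Gamma_K&=y^{\beta+1/2}\Big(y^{\gamma-1/2}\Gamma_{K_0}+(1-y^{\gamma-1/2})\,y^{c-1/2}\Big)+(1-y^{\beta+1/2})\,y^{\gamma+c}\\
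&=y^{\beta+\gamma}\Big(\Gamma_{K_0}+y^{c}\big(y^{-\beta}+y^{-\gamma}-y^{1/2}-y^{-1/2}\big)\Big).\end{aligned} \tag{4}$$
The word of $K_0$ is $\delta\varepsilon\varphi\delta\alpha\alpha\varepsilon\varphi$. The same computation applies to its adjacent bands of weights $-\varepsilon$ and $-\varphi$, now with $c=-\delta$, and leaves the unknot. Hence
$$y^{n-m}\,\Gamma_K=1+y^{\alpha}\big(y^{-\beta}+y^{-\gamma}-y^{1/2}-y^{-1/2}\big)+y^{-\delta}\big(y^{\varepsilon}+y^{\varphi}-y^{1/2}-y^{-1/2}\big). \tag{5}$$
For example, if every band has one crossing, then $K=6_3$ and $\Gamma_K=3-y-y^{-1}$.

The Seifert surface of the diagram is a Murasugi sum of two pretzel surfaces, so it has a block triangular Seifert matrix. Up to sign, the block of the positive pretzel surface is
$$\begin{pmatrix}\alpha+\beta&\beta+\frac12\\ \beta-\frac12&\beta+\gamma\end{pmatrix},$$
and similarly for the negative one. The leading coefficient $a$ of $\nabla_K$ is the determinant of the Seifert matrix, so
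$$a=PQ,\qquad P=\alpha m+\beta\gamma+\tfrac14,\qquad Q=\delta n+\varepsilon\varphi+\tfrac14 .$$

Put $A=\alpha^2-\frac14\ge0$ and $B=\delta^2-\frac14\ge0$. By (5), the exponents of the positive and negative terms of $y^{n-m}(\Gamma_K-1)$ are the roots of
$$\begin{aligned}L(x)&=x\,\big(x^2+(m-2\alpha)x+A+P-2\alpha m\big)\big(x^2+(2\delta-n)x+B+Q-2\delta n\big),\\
R(x)&=(x+m-n)\,(x^2-2\alpha x+A)\,(x^2+2\delta x+B),\end{aligned}$$
respectively. By (3) and Lemma 3, $R-L=6\kappa x+\text{const}$.

Comparing coefficients of $x^3$ gives $mn=P+Q$. Comparing coefficients of $x$, and then substituting $mn=P+Q$, gives
$$\begin{aligned}6\kappa&=AB+2(m-n)(\delta A-\alpha B)-(A+P-2\alpha m)(B+Q-2\delta n)\\
&=2\delta(mA-2\alpha P)+2\alpha(nB-2\delta Q)-AQ-BP+2(\delta n)P+2(\alpha m)Q-PQ .\end{aligned}$$
We have $\alpha m<P$ and $\delta n<Q$. Hence $mA<\alpha P$ and $nB<\delta Q$, so the first four terms of the last line are at most zero. Therefore
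$$6\kappa<2PQ+2PQ-PQ=3a .$$
This contradicts (3) and proves Theorem 1. ∎

## 6. Montesinos knots that need not be alternating

Ichihara and Jong reach their theorem on alternating Montesinos knots through the list below, which our proof bypasses. We include it so that every theorem in the introduction of [IJ] is covered. The enumeration is a condensed form of theirs, and we claim no new idea in it.

Write $[c_1,c_2,\dots]=1/(c_1-1/(c_2-\cdots))$. Let $o$ stand for any odd integer with $|o|\ge3$, and $e$ for any nonzero even integer, independently at each occurrence.

**Theorem 5** ([IJ, Theorem 1.3]). *A nontrivial Montesinos knot with purely cosmetic surgeries has one of the forms*
$$M([o,e],[o],[o],[o]),\quad M([o,e],[o],[o],\pm1),\quad M([o,e],[o,e],[o]),$$
$$M([e,\pm3],[o],[o]),\quad M([e,\pm2,o],[o],[o]),\quad M([o,e,e],[o],[o]),\quad M([e],[e,e],[e,e]).$$

*Proof.* Such a knot $K$ has $a_2=0$ [BL] and is not a pretzel knot [SS]. Montesinos knots have Turaev genus at most one [AK], hence knot Floer thickness at most one [Lo]. Purely cosmetic surgeries do not exist in genus one [Wa], nor in genus greater than two when the thickness is less than six [Ha]. So $K$ has genus $g=2$.

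By Theorem 1, $K$ is not two-bridge. Write $K=M(r_1,\dots,r_k,r_0)$, with $k\ge3$ non-integers $r_i$ and an integer $r_0$. We use the genus formulas of Hirasawa and Murasugi [HM, Theorems 3.1 and 3.2], stated in each case below.

*All denominators are odd.* One can arrange that each $r_i$ with $i\ge1$ has the form $[2s_1,t_1,\dots,2s_l,t_l]$, with nonzero integer entries and with $s_jt_j<0$ when $|s_j|=1$. Call $\sum_j|t_j|$ its *size*. Then $2g+1=5$ equals $|r_0|$ plus the sum of the sizes.

We use the identities
$$[\dots,c,\pm1,c',\dots]=[\dots,c\mp1,c'\mp1,\dots],$$
$$[\dots,c,\pm1]=[\dots,c\mp1],\qquad[\dots,c,\pm2]=[\dots,c\mp1,\mp2].$$
They show that size 1 gives $[o]$, size 2 gives $[o,e]$, and size 3 gives $[e,\pm3]$, $[e,\pm2,o]$ or $[o,e,e]$. Some size exceeds 1, since $K$ is not a pretzel knot. So, up to cyclic order, the sizes are $(2,1,1,1)$, $(2,2,1)$ or $(3,1,1)$ with $r_0=0$, or $(2,1,1)$ with $r_0=\pm1$. These are the first six forms.

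*One denominator is even.* One can arrange that $r_0$ is even and that $r_i$ has an expansion with $m_i$ nonzero even entries, where $m_1$ is odd and the other $m_i$ are even. Then
$$2g=\textstyle\sum m_i+1\ \text{ if }r_0\ne0,\qquad 2g=\sum m_i-1-2d\ \text{ if }r_0=0 .$$
Here $d=0$ unless $k$ is even and the first entries of $r_1,\dots,r_k$ alternate between $2$ and $-2$. In that case, $d$ is the largest number such that every expansion begins with $d$ equal entries.

Since $\sum m_i\ge2k-1\ge5$, we have $r_0=0$ and $\sum m_i=5+2d$. Since also $\sum m_i\ge4d$, we have $d\le2$. For $d=0,1,2$ the lengths are $(1,2,2)$, $(1,2,2,2)$ and $(3,2,2,2)$ respectively. The case $d=0$ is the seventh form.

In the other two cases, write $r_1=[2x_1,2x_2,2x_3]$, or $r_1=[2x_1]$ with $x_2=x_3=0$. Write $r_i=[2s_i,2t_i]$ for $i=2,3,4$. All twist regions are even bands, and their weights are these parameters up to a common sign. The linked pairs are $x_2x_3$, $s_it_i$, $x_1t_i$ and $x_3t_i$. By (1),
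$$a_2=x_2x_3+\sum_{i=2}^4t_i\,(s_i+x_1+x_3).$$
After mirroring, $x_1=1$ and $(s_2,s_3,s_4)=(-1,1,-1)$. If $d=1$, then $a_2=2t_3\ne0$. If $d=2$, then $x_2=1$ and $t_i=s_i$, so $a_2=2$. Both contradict $a_2=0$. ∎

Finally, our method removes the word "alternating" from the title of [IJ], if one is willing to quote [DLM]. The family concerned is among those left open in [Br]. This is the only place where we use [DLM].

**Corollary 6.** *Montesinos knots of length at least four admit no purely cosmetic surgeries. By* [Oe]*, these include all large Montesinos knots.*

*Proof.* By Theorem 5, a counterexample has the form $M([o,e],[o],[o],[o])$. By [DLM, Corollary 1.4], $\nabla_K=1$ and the slopes are $\pm2$. So Proposition 2 holds with $\kappa=0$.

The even twist region is a band, say of weight $b$. Cutting it gives a four-strand odd pretzel link, with two unknotted components and some linking number $\ell$. Untwisting it gives a pretzel knot whose weights $\beta_1,\beta_2,\beta_3$ satisfy $|\beta_i|\ge\frac32$. Put $s=b+\beta_1+\beta_2+\beta_3$. By (2), and by the computation (4) applied to this pretzel knot,
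$$\Gamma_K-1=\Big(y^\ell+\sum_{i=1}^3y^{s-\beta_i}\Big)-\Big(1+y^{\ell+b}+y^{s+1/2}+y^{s-1/2}\Big).$$
By Lemma 3, the two lists of four exponents coincide. No $s-\beta_i$ equals $s\pm\frac12$, so both $s+\frac12$ and $s-\frac12$ must equal $\ell$. This is impossible. ∎

## References

- [AK] T. Abe, K. Kishimoto, *The dealternating number and the alternation number of a closed 3-braid* (appendix with I. D. Jong), J. Knot Theory Ramifications 19 (2010).
- [BG] D. Bar-Natan, S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. 125 (1996).
- [BBL] A. Beliakova, C. Blanchet, T. Le, *Laplace transform and universal sl(2) invariants*, arXiv:math/0509394.
- [BL] S. Boyer, D. Lines, *Surgery formulae for Casson's invariant and extensions to homology lens spaces*, J. Reine Angew. Math. 405 (1990).
- [Br] F. M. Brady, *Using the Jones polynomial to prove infinite families of knots satisfy the cosmetic surgery conjecture*, arXiv:2512.20511.
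- [Crom] P. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989).
- [Crow] R. Crowell, *Genus of alternating link types*, Ann. of Math. 69 (1959).
- [DLM] A. Daemi, T. Lidman, M. Miller Eismeier, *Filtered instanton homology and cosmetic surgery*, arXiv:2410.21248.
- [Ha] J. Hanselman, *Heegaard Floer homology and cosmetic surgeries in $S^3$*, J. Eur. Math. Soc. 25 (2023); arXiv:1906.06773.
- [HM] M. Hirasawa, K. Murasugi, *Genera and fibredness of Montesinos knots*, Pacific J. Math. 225 (2006).
- [IJ] K. Ichihara, I. D. Jong, *Large alternating Montesinos knots do not admit purely cosmetic surgeries*, arXiv:2401.07269.
- [IJMS] K. Ichihara, I. D. Jong, T. Mattman, T. Saito, *Two-bridge knots admit no purely cosmetic surgeries*, Algebr. Geom. Topol. 21 (2021); arXiv:1909.02340.
- [IW] K. Ichihara, Z. Wu, *A note on Jones polynomial and cosmetic surgery*, Comm. Anal. Geom. 27 (2019).
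- [It] T. Ito, *On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$*, Comm. Anal. Geom. 28 (2020).
- [LM] W. B. R. Lickorish, K. Millett, *A polynomial invariant of oriented links*, Topology 26 (1987).
- [Lo] A. Lowrance, *On knot Floer width and Turaev genus*, Algebr. Geom. Topol. 8 (2008).
- [Mu1] K. Murasugi, *On the genus of the alternating knot I, II*, J. Math. Soc. Japan 10 (1958).
- [Mu2] K. Murasugi, *On a certain numerical invariant of link types*, Trans. Amer. Math. Soc. 117 (1965).
- [Oe] U. Oertel, *Closed incompressible surfaces in complements of star links*, Pacific J. Math. 111 (1984).
- [Oh] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. 123 (1996).
- [Ro] L. Rozansky, *Witten's invariants of rational homology spheres at prime values of $K$ and trivial connection contribution*, Comm. Math. Phys. 180 (1996).
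- [SS] A. Stipsicz, Z. Szabó, *Purely cosmetic surgeries and pretzel knots*, Pacific J. Math. 313 (2021).
- [St] A. Stoimenow, *Knots of (canonical) genus two*, Fund. Math. 200 (2008).
- [Tr] P. Traczyk, *A combinatorial formula for the signature of alternating diagrams*, Fund. Math. 184 (2004).
- [Wa] J. Wang, *Cosmetic surgeries on genus one knots*, Algebr. Geom. Topol. 6 (2006).
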